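# A short proof of the Dynkin diagram classification for the numbers game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donnelly and Eriksson proved that a numbers game on a connected graph can terminate from a nonzero nonnegative position exactly when the graph is of finite Coxeter type. On such a graph every game terminates, with a length and final position that do not depend on the player's choices. We give a short, self-contained proof, for real as well as integer amplitudes. Adding up the numbers fired in one terminating game produces a factorization of the edge weights. This factorization reduces the classification to a single inequality, and it also supplies the Euclidean norm that forces all games to end.

**Keywords:** numbers game, Dynkin diagram, Coxeter graph, generalized Cartan matrix, strong convergence

**AMS Subject Classification:** 05E16 (20F55, 17B22)

## 1. Introduction

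The Dynkin diagrams, and more generally the graphs of the finite Coxeter groups, are the answer to many finiteness questions. One such question concerns the numbers game. In this game each node of a graph holds a real number. A move selects a positive number, adds prescribed multiples of it to its neighbors, and negates it. Play stops when no positive number remains. Donnelly and Eriksson [DE] determined the connected graphs on which some game, begun from nonnegative numbers that are not all zero, comes to an end. Their Theorem 2.1 treats integer multipliers, and their Theorem 4.1 extends it to certain real multipliers. We prove both in full, as Corollary 2.2 and Theorem 2.1 below.

Our proof records only the total amount fired at each node. These totals split the weight of each edge into two factors, one for each end, and after a small perturbation the factors at each node sum to less than 2. Counting edges then locates a node from which the whole graph radiates in paths. One inequality at that node is necessary and sufficient for such a splitting to exist, and its solutions are the finite Coxeter graphs. For the converse, the same factors write a quadratic form as a sum of squares. Termination then follows from the convergence of bounded monotone sequences.

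The game goes back to Mozes [Moz] and, as a way of computing Weyl group orbits, to Proctor [Pro]. The version with real amplitudes is due to Eriksson [Eri]. We know of three earlier proofs of the classification.

- The integer case is proved in [DE, §3] from Eriksson's Strong Convergence and Comparison Theorems and a catalog of explicit games, worked out in [Don3].
- The general case is proved in [DE, §4] from strong convergence, Perron–Frobenius theory, a table of eigenvectors of extended diagrams, and machine computations in type $\mathcal H$.
- The general case is also proved in [Don1, §6], from the classification of finite Coxeter groups, their geometric representations, and a separate analysis of triangles [Don2].

We assume none of these results. In particular, we need no list of forbidden subgraphs, and the independence of the player's choices is proved here. Several of our ingredients have precedents, which are credited in §4.

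## 2. Definitions and statement of the main result

An *E-generalized Cartan matrix* (*E-GCM*) is a real $n\times n$ matrix $M$ with all $M_{ii}=2$ such that, for each pair $i\ne j$, one of the following holds:

- $M_{ij}=M_{ji}=0$; or
- the *amplitudes* $M_{ij}$ and $M_{ji}$ are both negative, and their product $w_{ij}$ is either at least 4 or equal to $4\cos^2(\pi/m)$ for an integer $m\ge3$.

In the second case we write $i\sim j$ and join $i$ to $j$ by an edge of *weight* $w_{ij}$. If $w_{ij}<4$, we call $m$ the *label* of the edge. This defines a graph $\Gamma$ on the nodes $1,\dots,n$, and $(\Gamma,M)$ is an *E-GCM graph*. We do not assume that $M$ is symmetrizable. The labels $3,4,5,6$ correspond to the weights $1,2,\tau,3$, where $\tau=(3+\sqrt5)/2$. Thus

$$w_{ij}\in\{1,2,\tau\}\cup[3,\infty),\qquad \tfrac52<\tau<\tfrac83. \tag{1}$$

A *position* is a vector $\lambda\in\mathbb R^n$. When $\lambda_i>0$ it is legal to *fire* node $i$, which replaces every $\lambda_j$ by $\lambda_j-M_{ij}\lambda_i$. We call $\lambda_i$ the *amount fired*. A *game sequence* is a sequence of legal firings that is either infinite or ends at a *terminal position*, meaning one with no positive entry. A connected E-GCM graph is *admissible* if some nonzero position with nonnegative entries has a finite game sequence.

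Two shapes will be needed. For $2\le p\le q\le r$, form $Y(p,q,r)$ from paths with $p$, $q$ and $r$ nodes by identifying one end node of each, and label every edge 3. Let $P_m(p,q)$ be a path in which one edge, labeled $m$, separates $p$ nodes from $q$ nodes, and all other edges are labeled 3. The *connected E-Coxeter graphs* are the E-GCM graphs whose labeled graphs appear in Figure 2.1.

**Figure 2.1: The connected E-Coxeter graphs.**

| Family | Labeled graph |
|---|---|
| $\mathcal A_n$ $(n\ge1)$ | path with $n$ nodes, all labels 3 |
| $\mathcal B_n$ $(n\ge3)$ | $P_4(1,n-1)$ |
| $\mathcal D_n$ $(n\ge4)$ | $Y(2,2,n-2)$ |
| $\mathcal E_6,\ \mathcal E_7,\ \mathcal E_8$ | $Y(2,3,3),\ Y(2,3,4),\ Y(2,3,5)$ |
| $\mathcal F_4$ | $P_4(2,2)$ |
| $\mathcal H_3,\ \mathcal H_4$ | $P_5(1,2),\ P_5(1,3)$ |
| $\mathcal I_2^{(m)}$ $(4\le m<\infty)$ | $P_m(1,1)$ |

**Theorem 2.1** ([DE, Theorem 4.1]). *For a connected E-GCM graph the following are equivalent.*

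*(a) It is admissible.*

*(b) It is a connected E-Coxeter graph.*

*(c) From each initial position, all game sequences are finite and have the same length and the same terminal position.*

The generalized Cartan matrices are exactly the E-GCMs with integer entries. For these, an edge of weight $w<4$ has label 3, 4 or 6, and its amplitudes are $-1$ and $-w$ in some order. So, up to renumbering nodes, each of the families $\mathcal A_n,\mathcal D_n,\mathcal E_n,\mathcal F_4,\mathcal I_2^{(4)},\mathcal I_2^{(6)}$ has one integer member, namely $\mathsf A_n,\mathsf D_n,\mathsf E_n,\mathsf F_4,\mathsf B_2,\mathsf G_2$. The family $\mathcal B_n$ has two, $\mathsf B_n$ and $\mathsf C_n$, and the other families have none. These are the connected Dynkin diagrams of finite type, so we obtain:

**Corollary 2.2** ([DE, Theorem 2.1]). *For a connected graph with a generalized Cartan matrix, each of (a) and (c) holds if and only if the graph is a Dynkin diagram of finite type.*

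## 3. Proof of the main result

Throughout this section $(\Gamma,M)$ is a connected E-GCM graph. A *splitting* assigns a positive number $x_{ij}$ to each ordered pair of adjacent nodes, subject to

$$x_{ij}\,x_{ji}=w_{ij}.$$

The *load* at node $i$ is $L_i=\sum_{j\sim i}x_{ij}$. A splitting is *light* if every load is less than 2.

**Lemma 3.1.** *If some splitting has all loads at most 2 and at least one load less than 2, then there is a light splitting.*

*Proof.* If some load equals 2, connectedness gives adjacent nodes $i,j$ with $L_i<2=L_j$. Multiply $x_{ij}$ by $1+\varepsilon$ and divide $x_{ji}$ by $1+\varepsilon$. For small $\varepsilon>0$ both loads are now less than 2, and no other load has changed. Repeat. ∎

### Proof that (a) implies (b)

**Step 1: Adding up the amounts fired.**

**Lemma 3.2.** *An admissible graph has a light splitting.*

*Proof.* Take a finite game sequence from a nonzero nonnegative position $\lambda$ to a terminal position $\mu$. Let $c_i\ge0$ be the total amount fired at node $i$. By the firing rule,

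$$2c_i-\sum_{j\sim i}|M_{ji}|\,c_j=\lambda_i-\mu_i. \tag{2}$$

The right side is nonnegative for every $i$ and positive for some $i$. If $c_i=0$, then (2) forces $c_j=0$ for all $j\sim i$. By connectedness all totals would then vanish, making the left side of (2) zero for every $i$. Hence all $c_i$ are positive.

Now $x_{ij}=|M_{ji}|\,c_j/c_i$ is a splitting with loads $L_i=2-(\lambda_i-\mu_i)/c_i$, and Lemma 3.1 applies. ∎

**Step 2: Finding a center.** Call $(\Gamma,M)$ a *spider with center* $o$ if $\Gamma$ is a tree, each node other than $o$ has at most two neighbors, and each edge not containing $o$ has weight 1. Deleting $o$ then leaves a union of paths, the *legs*. For $j\sim o$, let $\ell_j$ be the number of nodes in the leg containing $j$.

**Lemma 3.3.** *There is a light splitting if and only if $(\Gamma,M)$ is a spider with a center $o$ such that*

$$\sum_{j\sim o}w_{oj}\,\frac{\ell_j}{\ell_j+1}<2. \tag{3}$$

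*Proof.* Let $x$ be a light splitting. Each edge contributes $x_{ij}+x_{ji}\ge2\sqrt{w_{ij}}\ge2$ to the sum of all loads, and that sum is less than $2n$. So there are fewer than $n$ edges, and $\Gamma$ is a tree.

On each edge $\{i,j\}$, mark one end $i$ for which $x_{ij}\ge1$. There are fewer edges than nodes, so some node $o$ is never marked. Then $x_{io}\ge1$ for every $i\sim o$. This inequality propagates outward:

> $(*)$ If $x_{ij}\ge1$, then $i$ has at most one neighbor $k\ne j$, and such a neighbor satisfies $w_{ik}=1$ and $x_{ki}>1$.

Indeed, the numbers $x_{ik}$ with $k\ne j$ sum to less than 1, while each satisfies

$$x_{ik}=w_{ik}/x_{ki}>w_{ik}/2\ge\tfrac12.$$

So there is at most one such $k$, and it has $w_{ik}<2$. By (1) we get $w_{ik}=1$, whence $x_{ki}=1/x_{ik}>1$. Applying $(*)$ repeatedly, moving away from $o$, shows that the graph is a spider with center $o$.

Next consider any splitting of a spider. Number the nodes of one leg $v_1,\dots,v_\ell$, starting from its free end. Put $v_{\ell+1}=o$ and $y_k=x_{v_kv_{k+1}}$, and let $w$ be the weight of the edge joining the leg to $o$. The loads at $v_1,\dots,v_\ell$ are

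$$y_1,\qquad y_2+\frac1{y_1},\qquad\dots,\qquad y_\ell+\frac1{y_{\ell-1}},$$

and the leg contributes $w/y_\ell$ to $L_o$. If the splitting is light, induction gives $y_k<(k+1)/k$. The contribution then exceeds $w\ell/(\ell+1)$, and (3) follows.

Conversely, given a spider satisfying (3), define a splitting by taking $y_k=(k+1)/k$ on every leg. Then $L_o$ is the left side of (3) and all other loads equal 2, so Lemma 3.1 applies. ∎

**Step 3: Solving the inequality.**

**Lemma 3.4.** *The spiders satisfying (3) are exactly the connected E-Coxeter graphs.*

*Proof.* Each term of (3) is at least $\frac12$, and a term with $w_{oj}\ne1$ is at least 1. So either all weights are 1 and there are at most three legs, or exactly one weight differs from 1 and there are at most two legs. This leaves the three shapes below. Each is a spider, and for each we determine exactly when (3) holds.

*A path with all weights 1.* There are at most two terms, each less than 1, so (3) holds. This gives $\mathcal A_n$.

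*The graph $Y(p,q,r)$.* Here (3) reads $\frac1p+\frac1q+\frac1r>1$. This forces $p=2$, and then holds exactly when $q=2$, or $q=3$ and $r\le5$. This gives $\mathcal D_n,\mathcal E_6,\mathcal E_7,\mathcal E_8$.

*A path with just one edge of weight $w\ge2$, separating $p$ nodes from $q$ nodes.* The center is an end of this edge, say on the side with $q$ nodes. Then (3) reads $\frac{wp}{p+1}+\frac{q-1}{q}<2$, that is,

$$w<\Bigl(1+\frac1p\Bigr)\Bigl(1+\frac1q\Bigr). \tag{4}$$

By symmetry assume $p\le q$. For $w=2$, (4) says $(p-1)(q-1)<2$, so $p=1$ or $p=q=2$. This gives $\mathcal I_2^{(4)},\mathcal B_n,\mathcal F_4$.

Now let $w>2$. The right side of (4) equals $4,\,3,\,\frac83$ for $(p,q)=(1,1),(1,2),(1,3)$, and is at most $\frac52$ otherwise. By (1), the first pair allows exactly the weights below 4, the next two allow exactly $w=\tau$, and the rest allow none. This gives $\mathcal I_2^{(m)}$ for $m\ge5$, and $\mathcal H_3,\mathcal H_4$. ∎

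Lemmas 3.2–3.4 show that (a) implies (b).

### Proof of the remaining implications

Clearly (c) implies (a). We assume (b) and prove (c). By Lemmas 3.3 and 3.4, $\Gamma$ is a tree with a light splitting $x$.

**Step 4: Firings are reflections.** Since $\Gamma$ is a tree, we can choose numbers $d_i>0$, one node at a time, so that $M_{ij}d_j^2=M_{ji}d_i^2$ on every edge. The rescaling $\lambda_i\mapsto d_i\lambda_i$ preserves signs and turns the game for $M$ into the game for the symmetric matrix $(M_{ij}d_j/d_i)$, which has the same weights. So we may assume $M_{ij}=-\sqrt{w_{ij}}$ whenever $i\sim j$. Then for $z\in\mathbb R^n$,

$$z^{\mathsf T}Mz=\sum_i(2-L_i)\,z_i^2+\sum_{\text{edges }\{i,j\}}\bigl(\sqrt{x_{ij}}\,z_i-\sqrt{x_{ji}}\,z_j\bigr)^2,$$

so $M$ is positive definite.

Choose a basis $\alpha_1,\dots,\alpha_n$ of a Euclidean space with $\langle\alpha_i,\alpha_j\rangle=M_{ij}$. Identify each position with the unique vector $\lambda$ satisfying $\langle\lambda,\alpha_i\rangle=\lambda_i$ for all $i$. Firing node $i$ becomes

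$$\lambda\longmapsto\lambda-\langle\lambda,\alpha_i\rangle\,\alpha_i, \tag{5}$$

which preserves the norm because $\langle\alpha_i,\alpha_i\rangle=2$.

**Step 5: Termination.**

**Lemma 3.5.** *Every game sequence is finite.*

*Proof.* Suppose one is infinite, and let $J$ be the set of nodes it fires infinitely often. After discarding an initial segment, we may assume that only nodes of $J$ are fired. Let $u_0,u_1,\dots$ be the orthogonal projections of the successive positions onto $V=\operatorname{span}\{\alpha_j:j\in J\}$.

Projection does not change the numbers at the nodes of $J$, so the $u_t$ also evolve by (5). They therefore have a common norm, which is positive because some node of $J$ can be fired. Their coefficients in the basis $(\alpha_j)_{j\in J}$ are thus bounded, and they are nonincreasing because the amounts fired are positive. So $u_t$ converges to a nonzero vector $u\in V$.

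For each $j\in J$, we have $u_t-u_{t+1}=\langle u_t,\alpha_j\rangle\alpha_j$ for infinitely many $t$. Passing to the limit gives $\langle u,\alpha_j\rangle=0$. Hence $u=0$, a contradiction. ∎

**Step 6: Independence of the player's choices.**

**Lemma 3.6.** *Suppose $i\ne j$ and $\lambda_i,\lambda_j>0$. Let $m$ be the label of the edge $\{i,j\}$, with $m=2$ if there is no such edge. Then the alternating sequences $i,j,i,\dots$ and $j,i,j,\dots$ of length $m$ are both legal from $\lambda$, and they reach the same position.*

*Proof.* Put $\theta=\pi/m$, so that $M_{ij}=M_{ji}=-2\cos\theta$. The numbers

$$a_k=\frac{\lambda_i\sin k\theta+\lambda_j\sin(k-1)\theta}{\sin\theta}$$

satisfy $a_0=-\lambda_j$, $a_1=\lambda_i$ and $a_{k+1}=2\cos\theta\;a_k-a_{k-1}$. By induction, after $k$ firings of the sequence $i,j,i,\dots$, the node due to be fired next holds $a_{k+1}$ and the other holds $-a_k$. The first $m$ firings are legal because $a_1,\dots,a_m>0$.

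Since $a_m=\lambda_j$ and $a_{m+1}=-\lambda_i$, the final numbers at $(i,j)$ are $(-\lambda_i,-\lambda_j)$ for even $m$ and $(-\lambda_j,-\lambda_i)$ for odd $m$. By symmetry the other sequence is legal and leaves the same numbers at $i$ and $j$. The difference of the two final positions is therefore orthogonal to $\alpha_i$ and $\alpha_j$. By (5) it also lies in their span, so it is zero. ∎

The *outcome* of a game sequence is the pair consisting of its length and its terminal position. Call a position *ambiguous* if two game sequences from it have different outcomes.

Suppose no legal firing takes $\lambda$ to an ambiguous position. Then the outcome of a game from $\lambda$ depends only on its first firing. Any two distinct first firings give the same outcome, since the two sequences of Lemma 3.6 can be completed in the same way. So $\lambda$ is not ambiguous.

It follows that every ambiguous position can be fired to another ambiguous position. An ambiguous position would thus yield an infinite game sequence, contrary to Lemma 3.5. This proves (c), and with it Theorem 2.1. ∎

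## 4. Comments on related work

The totals $c_i$ in (2) form a subadditive function that is not additive. Such functions characterize finite type, by work of Vinberg [Vin]; see also Happel, Preiser and Ringel [HPR] and [Kac, Chapter 4]. Given (2), one could finish the proof that (a) implies (b) by appealing to that theory and to the classification of finite type matrices. The usual route to that classification passes through the extended diagrams. Steps 2 and 3 replace it by a direct argument.

When all weights are 1, the numbers $x_{ij}/2$ of a light splitting form a strictly $\frac14$-subnormal labeling in the sense of Lu and Man [LM]. The sum of squares in Step 4 is a form of their bound on the spectral radius. They obtain labelings from Perron–Frobenius vectors and exhibit them on the extended diagrams. Here the labeling comes from the game, and the marking argument with $(*)$ determines the shape of the graph from it.

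The edge count in Step 2 and the Diophantine inequalities in Step 3 have counterparts in the classical treatment of root systems [Hum, §11.4]. Neergård [Nee] has recently classified the positive definite diagrams in the integer case by another method, using sequences of minors.

The limit argument of Lemma 3.5 is a version of Motzkin and Schoenberg's proof that their reflection method for linear inequalities terminates [MS]. It avoids having to know that the set of reachable positions is discrete, a fact used in [DE, Lemma 4.5]. Step 6 is Eriksson's polygon argument [Eri], included for completeness. Because termination is already known at that point, it takes the short form of Newman's lemma [New].

Finally, Lemma 3.2 uses only that $\lambda-\mu$ is nonnegative and nonzero, so the proof gives slightly more than Theorem 2.1. On a connected E-GCM graph that is not in Figure 2.1, no legal sequence of firings leads from any position $\lambda$ to a different position $\mu$ with $\mu_i\le\lambda_i$ for all $i$.

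## References

[Don1] R. G. Donnelly, Eriksson's numbers game and finite Coxeter groups, *European J. Combin.* 29 (2008), 1764–1781; arXiv:0710.0173.

[Don2] R. G. Donnelly, Eriksson's numbers game on certain edge-weighted three-node cyclic graphs, arXiv:0708.0880.

[Don3] R. G. Donnelly, Convergent and divergent numbers games for certain collections of edge-weighted graphs, arXiv:0810.5362.

[DE] R. G. Donnelly and K. Eriksson, The numbers game and Dynkin diagram classification results, arXiv:0810.5371.

[Eri] K. Eriksson, Strong convergence and a game of numbers, *European J. Combin.* 17 (1996), 379–390.

[HPR] D. Happel, U. Preiser and C. M. Ringel, Vinberg's characterization of Dynkin diagrams using subadditive functions with application to DTr-periodic modules, in *Representation Theory II*, Lecture Notes in Math. 832, Springer, 1980, 280–294.

[Hum] J. E. Humphreys, *Introduction to Lie Algebras and Representation Theory*, Springer, 1972.

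[Kac] V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.

[LM] L. Lu and S. Man, Connected hypergraphs with small spectral radius, *Linear Algebra Appl.* 509 (2016), 206–227; arXiv:1402.5402.

[MS] T. S. Motzkin and I. J. Schoenberg, The relaxation method for linear inequalities, *Canadian J. Math.* 6 (1954), 393–404.

[Moz] S. Mozes, Reflection processes on graphs and Weyl groups, *J. Combin. Theory Ser. A* 53 (1990), 128–142.

[Nee] K. Neergård, Identifying the simple finite-dimensional Lie algebras over $\mathbb C$ by means of simple sequences, arXiv:2510.19703.

[New] M. H. A. Newman, On theories with a combinatorial definition of "equivalence", *Ann. of Math.* 43 (1942), 223–243.

[Pro] R. A. Proctor, Bruhat lattices, plane partition generating functions, and minuscule representations, *European J. Combin.* 5 (1984), 331–350.

[Vin] È. B. Vinberg, Discrete linear groups generated by reflections, *Math. USSR-Izv.* 5 (1971), 1083–1119.
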